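# Degrees of Freedom of Locally Connected Interference Networks under a Backhaul Load Constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** The asymptotic per user degrees of freedom (DoF) is studied for linear networks in which each receiver hears $L+1$ consecutive transmitters and each message is available at $B$ transmitters on average. Its value was known for Wyner's asymmetric network ($L=1$) with integer $B$. Here it is determined for $L=1$ and for Wyner's symmetric network ($L=2$) at every real load. In the symmetric network it equals $\frac{2B}{2B+1}$ at integer loads. For every $L\ge3$, it is determined for all $B\le1$ and for all $B$ above a threshold polynomial in $L$. One-shot cooperative zero-forcing is optimal above this threshold. The converses apply to arbitrary message assignments and arbitrary coding schemes.

## I. Introduction

Base stations that share messages can cancel interference over the air, but each shared copy must cross the backhaul. The backhaul load $B$, the average number of transmitters per message, measures this cost. Bande, El Gamal and Veeravalli [1], following [2], showed that the asymptotic per user DoF of Wyner's asymmetric network is $\frac{4B-1}{4B}$ for positive integers $B$.

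That network has one interferer per receiver. For networks with $L\ge2$ interferers, [1] and [2] give achievable values without matching converses. Two difficulties appear when $L\ge 2$: a useful transmit set need not be an interval, and interference alignment can compete with zero-forcing.

We prove matching converses in the following cases.

- For $L\in\{1,2\}$, we find the per user DoF at every real $B\ge0$ (Theorem 1(a)). This contains the main theorem of [1] and settles Wyner's symmetric network.
- For every $L\ge3$, the same formula holds for all $B\ge CL^{17}$, where $C$ is an absolute constant (Theorem 1(b)). The threshold must grow at least linearly in $L$.
- For every $L$, we find the per user DoF at all $B\le1$ (Theorem 2). With no extra backhaul load ($B=1$), it is $\frac23,\frac35,\frac59,\frac{11}{21}$ for $L=2,3,4,5$, and $\frac12$ for $L\ge6$.

Intermediate loads for $L\ge3$ remain open.

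### A. Related Work

The network models go back to Wyner [4]. With at most $M$ transmitters per message, El Gamal, Annapureddy and Veeravalli [3] achieved a per user DoF of $\max\{\frac12,\frac{2M}{2M+L}\}$ and proved it optimal when $L=1$ or $M=1$. Our coding schemes are theirs, mixed as in [1], [2]. The values above for $B=1$ and $L\le6$ appear in [2] as lower bounds. Our contribution is the converses.

Bounds for the symmetric network with a prescribed pattern of side information appear in [6]. The joint uplink and downlink problem is studied in [7], with an information-theoretic converse for $L=1$. We know of no earlier matching converse under the average load constraint for any $L\ge2$ and $B\ge1$.

Lemma 1 develops the signal reconstruction argument of [3, Lemma 4]. The condition in Lemma 2 is a discrete analogue of the Schoenberg–Whitney condition [8]. Working with submatrices that a sparse pattern leaves untouched is standard in matrix rigidity, and the count for $L=1$ parallels the rigidity of the triangular all-ones matrix [9].

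### B. Document Organization

Section II gives the model and Section III the common tools. Section IV presents the main result, whose upper bound is proved in the appendix. Section V treats low loads, and Section VI concludes.

## II. System Model and Notation

We write $[a,b]$ for the set of integers between $a$ and $b$, $[K]=[1,K]$, and $x^+=\max\{x,0\}$.

### A. Locally Connected Networks

There are $K$ single-antenna transmitters and receivers, with
$$Y_i=\sum_j H_{i,j}X_j+Z_i .$$
The noise is standard complex Gaussian, and each transmitter has power $P$. Transmitter $j$ is heard by the receivers in $[j-\lfloor L/2\rfloor,\,j+\lceil L/2\rceil]$.

The nonzero coefficients are known to all nodes. They are i.i.d. over links and time, with a bounded density and with magnitudes bounded away from zero and infinity. Time variation is needed only for interference alignment. All other arguments also apply to almost every constant channel.

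We shift the transmitter labels so that transmitter $j$ is heard on its *window* $\mathcal R_j=[j,j+L]$. An interval $I=[a,b]$ of receivers then hears the transmitters $N(I)=[a-L,b]$. The reflection $i\mapsto-i$, $j\mapsto-j-L$ preserves this connectivity and exchanges left and right. We write $H_A$ for the rows of $H$ indexed by $A$.

### B. Message Assignment

The messages $W_i$ are independent. Message $W_i$ is intended for receiver $i$ and is available at an arbitrary set $\mathcal T_i$ of transmitters, subject to
$$\frac1K\sum_{i\in[K]}|\mathcal T_i|\le B. \tag{1}$$
Put $\mathcal T(S)=\bigcup_{i\in S}\mathcal T_i$. A transmitter $j\notin\mathcal T_i$ is a *gap* of $i$. It is a *left gap* if $j\le i-L$ and a *right gap* if $j\ge i$.

### C. Degrees of Freedom

For achievable rates $R_i(P)$, let $d_i=\lim_{P\to\infty}R_i(P)/\log P$. Let $\eta_L^{\rm avg}(K,B)$ be the supremum of $\sum_i d_i$ over all codes and all assignments satisfying (1), and let
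$$\tau_L^{\rm avg}(B)=\lim_{K\to\infty}\eta_L^{\rm avg}(K,B)/K .$$
The theorems include the existence of this limit.

The *loss* of user $i$ is $\delta_i=1-d_i\in[0,1]$. We write $\delta(A)=\sum_{i\in A}\delta_i$, and likewise $d(A)$.

In the converses, we extend the network to all integers. Added transmitters are silent and carry no message. Added receivers have rate zero, empty transmit sets and loss one. Added links have fresh independent coefficients. The cumulative loss $F$ is defined by $F(0)=0$ and $F(i)-F(i-1)=\delta_i$.

## III. Proof Techniques

### A. Message Assignments and Coding Schemes

We use two known schemes.

*Zero-forcing with parameter $k\ge0$* [3]. Split the users into blocks of length $L+2k$, and leave the first $L$ receivers of each block inactive. In the first block, take
$$\mathcal T_i=\begin{cases}\emptyset,& 1\le i\le L,\\ [1,i-L],& L<i\le L+k,\\ [i,L+2k],& L+k<i\le L+2k,\end{cases}$$
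and repeat this pattern.

In the last two cases, the active receivers that hear $\mathcal T_i$ are $[L+1,i]$ and $[i,L+2k]$, respectively. The channel from $\mathcal T_i$ to these receivers is square and triangular with nonzero diagonal. Hence $W_i$ can be delivered to receiver $i$ and cancelled at all other active receivers. The scheme has load and per user DoF
$$B_k=\frac{k(k+1)}{2k+L}\qquad\text{and}\qquad\frac{2k}{2k+L}. \tag{2}$$

*Interference alignment* ([5]; see [3, Theorem 4]). With each message at one transmitter, a per user DoF of $\frac12$ is achievable for every $L$.

Using two schemes on two parts of the network, separated by $2L$ idle users, achieves any convex combination of their operating points as $K\to\infty$.

### B. Converse Proofs

Fix an assignment and an achievable DoF tuple. We prove inequalities of the form
$$\sum_{i\in[K]}(k-|\mathcal T_i|)\le\lambda\,\delta([K])+O(1), \tag{3}$$
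where the last term depends only on $k$ and $L$. Together with (1), such an inequality gives
$$\limsup_{K\to\infty}\frac{\eta_L^{\rm avg}(K,B)}K\le1-\frac{k-B}{\lambda}. \tag{4}$$

The next lemma is the only information-theoretic step.

**Lemma 1.** *Let $S$ and $A$ be disjoint finite sets of receivers, and let $V$ be a finite set of transmitters. For $i\in S$, let $A_i$ be a finite set of receivers not containing $i$. Suppose that almost surely:*

1. *every vector $x$ supported on $\mathcal T(S)$ with $H_Ax=0$ and $x_V=0$ has $H_Sx=0$;*
2. *for each $i\in S$, every $x$ supported on $\mathcal T_i$ with $H_{A_i}x=0$ has $x_V=0$.*

*Then $d(S)\le\delta(A)+\sum_{i\in S}\delta(A_i)$.*

*Proof.* Condition on all channel coefficients, and take a reliable code of sufficiently large length $n$. For a matrix $G$ whose rows are rows of $H$ or unit vectors, put
$$\phi(S,G)=\tfrac1nI\big(W_S;(GX+Z')^n\mid W_{S^c}\big),$$
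where $Z'$ is fresh standard Gaussian noise. Write $\lesssim$ for inequality up to an additive constant independent of $P$. We use five facts.

(a) $\sum_{i\in S}R_i\lesssim\phi(S,H_S)$, by Fano's inequality.

(b) If $a\notin S$, then $\phi(S,H_a)\lesssim\log P-R_a$. Indeed, $R_a\lesssim\frac1nI(W_{S^c};Y_a^n)$, and adding $\phi(S,H_a)$ to the right side gives $\frac1nI(W;Y_a^n)\lesssim\log P$.

(c) If $G_1x=0$ implies $G_2x=0$ for $x$ supported on $\mathcal T(S)$, then $\phi(S,G_2)\lesssim\phi(S,G_1)$. To see this, write $G_2=\Lambda G_1$ on those columns, with $\Lambda$ rational in the coefficients. The other inputs are determined by $W_{S^c}$. Given $W_{S^c}$ and the first observation, the second is therefore known up to the noise $Z'_2-\Lambda Z'_1$. It adds at most $\mathbb E\log\det(I+\Lambda\Lambda^*)$ per symbol. This is finite because the logarithm of the modulus of a nonzero polynomial is locally integrable.

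(d) $\phi(S,\cdot)$ is subadditive under stacking of rows, since the observations are independent given all messages.

(e) $\phi(S,G)\le\sum_{i\in S}\phi(\{i\},G)$, by the chain rule and independence of the messages.

Let $E_V$ select the coordinates in $V$. Facts (a), (c), (d) and (e) give
$$\sum_{i\in S}R_i\lesssim\phi(S,H_A)+\phi(S,E_V)\lesssim\phi(S,H_A)+\sum_{i\in S}\phi(\{i\},H_{A_i}).$$
Apply (d) and (b), divide by $\log P$, and let $P\to\infty$. ∎

Except in Lemma 6, we take $V$ and all $A_i$ empty. In particular, $d_i=0$ unless receiver $i$ hears a transmitter in $\mathcal T_i$. This proves (3) with $k=\lambda=1$.

**Lemma 2.** *Let $I$ be an interval and $t\ge0$. Let $D=\{r_1<\dots<r_t\}\subseteq I$ and $U=\{u_1<\dots<u_{t+L}\}\subseteq N(I)$ satisfy*
$$u_\ell+L\le r_\ell\le u_{\ell+L}\qquad(1\le\ell\le t). \tag{5}$$
*Then the submatrix of $H$ with rows $I\setminus D$ and columns $N(I)\setminus U$ is almost surely invertible. If, in addition, $U$ consists of common gaps of the members of a set $S\subseteq D$, then*
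$$\delta(I)\ge|S|+\delta(D\setminus S).$$

*Proof.* Let $I=[a,b]$, and match the remaining rows to the remaining columns in increasing order. A remaining row $i$ preceded by $\ell$ members of $D$ has position $i-a+1-\ell$. By (5), at least $\ell$ members of $U$ are less than $i-L$, and at most $\ell+L$ are at most $i$. The column in that position therefore lies in $[i-L,i]$. So the determinant is a nonzero polynomial in the coefficients.

For the second statement, Lemma 1 gives $d(S)\le\delta(I\setminus D)$. Add $\delta(S)$ to both sides. ∎

Taking $t=1$ gives the following.

**Corollary 1.** *If $i\in I$ has at least $L+1$ gaps in $N(I)$, including a left gap and a right gap, then $\delta(I)\ge1$.*

## IV. Locally Connected Interference Networks

### A. Example: $L=2$ and $B=1$

In a block of six users, take $\mathcal T_1=\mathcal T_2=\emptyset$, $\mathcal T_3=\{1\}$, $\mathcal T_4=\{1,2\}$, $\mathcal T_5=\{5,6\}$ and $\mathcal T_6=\{6\}$. Transmitter 1 delivers $W_3$ and cancels $W_4$ at receiver 3. Transmitter 6 delivers $W_6$ and cancels $W_5$ at receiver 6. Four users are served with six assignments, so $\tau_2^{\rm avg}(1)\ge\frac23$. Theorem 1 shows that no scheme does better.

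### B. Main Result

Let $f_L$ be the piecewise linear function through the points (2). Explicitly, for integers $k\ge1$,
$$f_L(B)=\frac{k(k-1)+LB}{k(k+L-1)},\qquad B_{k-1}\le B\le B_k. \tag{6}$$

**Theorem 1.** *There is an absolute constant $C$ such that $\tau_L^{\rm avg}(B)=f_L(B)$ in each of the following cases:*

*(a) $L\in\{1,2\}$ and $B\ge0$;*

*(b) $L\ge3$ and $B\ge CL^{17}$.*

*In particular, whenever $2B$ is a positive integer,*
$$\tau_1^{\rm avg}(B)=\frac{4B-1}{4B},\qquad \tau_2^{\rm avg}(B)=\frac{2B}{2B+1}.$$

*Proof.* For the lower bound, mix the zero-forcing schemes with parameters $k-1$ and $k$.

For the upper bound, the appendix proves (3) with
$$\lambda=\lambda_k=\frac{k(k+L-1)}L$$
for every integer $k\ge1$ when $L\le2$, and for every integer $k\ge CL^{17}$ when $L\ge3$. With this $\lambda$, the right side of (4) equals (6). Since $B\le B_k\le k$, these values of $k$ suffice. The two special formulas follow by taking $k=2B$. ∎

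*Remark 1.* For every fixed $L$, it follows that $1-\tau_L^{\rm avg}(B)\sim\frac{L}{4B}$ as $B\to\infty$.

*Remark 2.* A threshold is necessary in (b). The function $f_L$ reaches $\frac12$ only at $B=\lfloor(L+1)^2/4\rfloor/(2L)\ge(L+2)/8$. Hence interference alignment beats $f_L$ when $L\ge7$ and $1\le B<(L+2)/8$. Our proof allows $C=10^{32}$; we have not optimized this constant or the exponent.

*Remark 3.* For $L=1$, non-integer loads can also be handled using the lemma in the appendix of [1]. We include a short proof because the case $L=2$ builds on it.

## V. Low Backhaul Load

**Theorem 2.** *If $2\le L\le6$, then $\tau_L^{\rm avg}(B)=f_L(B)$ for $0\le B\le\frac{12}{L+6}$. If $L\ge7$, then*
$$\tau_L^{\rm avg}(B)=\begin{cases}f_L(B),&0\le B\le\frac6{L+4},\\[2pt] \dfrac12-\dfrac{(L-4)(1-B)}{2(L-2)},&\frac6{L+4}\le B\le1.\end{cases}$$
*In particular, $\tau_L^{\rm avg}(1)=\max\left\{\frac12,\frac{L+6}{3L+6}\right\}$ for every $L\ge2$.*

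The converse rests on the following lemma.

**Lemma 3.** *For $L\ge2$ and real $k\in[2,3]$, inequality (3) holds with $\lambda=k+c$, where $c=\max\{k-2,(4k-6)/L\}$.*

### A. Proof of Theorem 2

The value $f_L(B)$ is always achievable. The last line segment in the theorem joins the zero-forcing point $(\frac6{L+4},\frac4{L+4})$ to the alignment point $(1,\frac12)$, so it is achievable as well.

For the converse we use (4). The case $k=1$ was noted after Lemma 1. Lemma 3 gives $\lambda=\lambda_2$ at $k=2$, and $\lambda=\lambda_3$ at $k=3$ if $L\le6$. These cover $B\le B_2=\frac6{L+4}$ and $B\le B_3=\frac{12}{L+6}$, respectively. For $L\ge7$, take $k=\frac{2L-6}{L-4}$. Then $\lambda=2k-2$, and (4) is the last line segment. ∎

### B. Proof of Lemma 3

Write $k-|\mathcal T_i|=k\delta_i+b_i$, where $b_i=kd_i-|\mathcal T_i|$. It suffices to show that $\sum_i b_i^+\le c\,(\delta([K])+2L)$. If $b_i>0$, then either $|\mathcal T_i|=1$ and $d_i>\frac13$, or $|\mathcal T_i|=2$ and $d_i>\frac23$.

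We use a charging argument on the receivers in $[1-L,K+L]$. At level $t\in(0,1)$, call receiver $a$ *dark* if $\delta_a>t$, and *lit* otherwise. Each maximal dark interval, of length $m$, pays

- $(k-1)\min\{m,L\}/L$ to the nearest lit receiver on each side;
- $(k-2)\min\{m,L\}/L$ to the second nearest lit receiver on each side;
- $k-2$ to each transmitter whose window it contains.

It pays at most $\frac{4k-6}L\min\{m,L\}+(k-2)(m-L)^+\le cm$. Integrated over $t$, all payments total at most $c\,(\delta([K])+2L)$.

At each level, the rules imply the following.

- (P1) The only lit receiver in an interval with at least $L$ dark receivers gets at least $k-1$.
- (P2) If such an interval has two lit receivers, each gets at least $k-2$.
- (P3) If a window has exactly two lit receivers, together they get at least $(k-1)(L-1)/L\ge k-2$.

We show that the integrated payments cover every positive $b_i$.

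*Messages at one transmitter.* Fix $j$, and let $S_j=\{i:\mathcal T_i=\{j\},\ b_i>0\}$. This is a subset of $\mathcal R_j$. By Lemma 1, $d(S)\le\delta_a$ whenever $S\subseteq S_j$ and $a\in\mathcal R_j\setminus S$. Since members of $S_j$ have $d_i>\frac13$, this forces $|S_j|\le2$.

If $S_j=\{i\}$, the rest of $\mathcal R_j$ is dark for $t<d_i$. At such a level, transmitter $j$ gets $k-2$ if $t<\delta_i$, and otherwise receiver $i$ gets at least $k-1$. Their total is at least $(k-2)d_i+(d_i-\delta_i)^+\ge b_i$.

If $S_j=\{i,i'\}$, put $e=d_i+d_{i'}$. The window contains a third receiver, so $e\le1$. For $t<e$, the rest of the window is dark. By the third payment rule, (P1) or (P3), the nodes $j,i,i'$ together get at least $k-2$. Their total is at least $(k-2)e\ge ke-2=b_i+b_{i'}$.

*Messages at two transmitters.* Let $\mathcal T_i=\{j,j'\}$ and $b_i>0$. Lemma 1 gives
$$d_i\le\delta_a+\delta_{a'}\quad\text{for distinct }a\in\mathcal R_j\setminus\{i\},\ a'\in\mathcal R_{j'}\setminus\{i\}. \tag{7}$$
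Choose the labels so that $i\in\mathcal R_j$ and, subject to this, $\alpha=\min\{\delta_a:a\in\mathcal R_j\setminus\{i\}\}$ is as large as possible. Let $a$ attain this minimum.

If $\alpha\ge d_i/2$, then by (P1) receiver $i$ gets at least $(k-1)(\alpha-\delta_i)\ge(k-2)(3d_i-2)$.

Suppose that $\alpha<d_i/2$. We claim that $a\in\mathcal R_{j'}$. If $i\in\mathcal R_{j'}$, some $a'\in\mathcal R_{j'}\setminus\{i\}$ has loss at most $\alpha$, and (7) forces $a'=a$. If neither $i$ nor $a$ were in $\mathcal R_{j'}$, Lemma 1 with $A=\{a\}$ would give $d_i\le\alpha$, which is false. This proves the claim.

Thus $\mathcal R_j\cup\mathcal R_{j'}$ is an interval of length at least $L+2$. By (7), all its members other than $i$ and $a$ have loss at least $d_i-\alpha$. Using (P1), (P2) and $k-1\ge2(k-2)$, receiver $i$ gets at least
$$(k-2)\big[(\alpha-\delta_i)^++(d_i-\alpha-\delta_i)^+\big]\ge(k-2)(3d_i-2).$$
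In both cases this covers $b_i$, because $(k-2)(3d_i-2)-b_i=2(3-k)\delta_i\ge0$. ∎

## VI. Conclusion

We determined the tradeoff between backhaul load and per user DoF for both Wyner networks at all loads. For every other locally connected network, we determined it at loads up to one and at all sufficiently large loads. Intermediate loads for $L\ge3$ remain open. In particular, for $L\ge7$ the least load beyond which (6) is always exact lies between $(L+2)/8$ and $CL^{17}$, and we do not know its order of growth.

## References

[1] M. Bande, A. El Gamal and V. V. Veeravalli, "Degrees of freedom in wireless interference networks with cooperative transmission and backhaul load constraints," arXiv:1610.09453.

[2] A. El Gamal and V. V. Veeravalli, "Flexible backhaul design and degrees of freedom for linear interference networks," *Proc. IEEE ISIT*, 2014; arXiv:1401.3375.

[3] A. El Gamal, V. S. Annapureddy and V. V. Veeravalli, "Interference channels with coordinated multi-point transmission: Degrees of freedom, message assignment, and fractional reuse," *IEEE Trans. Inf. Theory*, 2014; arXiv:1211.2897.

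[4] A. D. Wyner, "Shannon-theoretic approach to a Gaussian cellular multiple-access channel," *IEEE Trans. Inf. Theory*, vol. 40, 1994.

[5] V. R. Cadambe and S. A. Jafar, "Interference alignment and degrees of freedom of the $K$-user interference channel," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[6] A. Lapidoth, N. Levy, S. Shamai and M. Wigger, "Cognitive Wyner networks with clustered decoding," arXiv:1203.3659.

[7] M. Singhal, T. Seyfi and A. El Gamal, "Joint uplink-downlink cooperative interference management with flexible cell associations," arXiv:1811.11986.

[8] I. J. Schoenberg and A. Whitney, "On Pólya frequency functions III," *Trans. Amer. Math. Soc.*, vol. 74, 1953.

[9] P. Pudlák and Z. Vavřín, "Computation of rigidity of order $n^2/r$ for one simple matrix," *Comment. Math. Univ. Carolin.*, vol. 32, pp. 213–218, 1991.

## Appendix: Upper Bound in Theorem 1

We prove (3) with $\lambda=\lambda_k$. Throughout, $k$ is a positive integer.

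### A. The Case $L=1$

Call $i\in[K]$ a *mark* if $\lfloor F(i)\rfloor>\lfloor F(i-1)\rfloor$, and also call $0$ and $K+1$ marks. There are at most $\delta([K])+2$ marks. An interval in $[K]$ with fewer than $r$ marks has loss less than $r$. A *run* is the possibly empty interval between two consecutive marks.

For $i$ in a run $[a,b]$ of length $m$, call $[a-L,i-L]$ and $[i,b]$ its left and right *arms*. The size of an arm is the distance from $i$ to the mark on that side. We say that $i$ *points at* that mark if $\mathcal T_i$ contains the arm. A run has loss less than one, so Corollary 1 gives, for every $L$,
$$i\text{ points at one of the two marks, or }|\mathcal T_i|\ge m. \tag{8}$$

Hence $|\mathcal T_i|$ is at least the distance from $i$ to the nearest mark. Each mark thus accounts for at most $\sum_{e\in\mathbb Z}(k-|e|)^+=k^2$ on the left side of (3). For $L=1$ this is $\lambda_k$.

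### B. The Case $L=2$

The case $k=1$ was noted after Lemma 1, and $k=2$ follows from Lemma 3. Let $k\ge3$.

Allot each message in a run of length at least two to the nearer mark. Break a tie in favor of a mark at which the message points, if there is one. A message in a run of length one is shared by its two marks, with weight $\frac12$ each.

Let $\Sigma_z$ be the weighted sum of $k-|\mathcal T_i|$ over the messages allotted to a mark $z$. The message of $z$ itself contributes at most $k$, and $\lambda_k=k+\binom k2$. It therefore suffices to prove that $\Sigma_z\le\binom k2$.

Let the runs to the left and right of $z$ have lengths $m$ and $m'$, with length zero beyond $0$ and $K+1$. The *excess* of an allotted message at distance $e$ from $z$ is $|\mathcal T_i|-e\ge0$.

If $m\ne1$, the messages allotted from the left are at distances $1,\dots,h$, where $m\ge2h-1$. For any of them,
$$\text{not pointing at }z\ \Longrightarrow\ \text{excess}\ge\max\{1,2(h-e)\}. \tag{9}$$
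Indeed, unless the message is the midpoint of its run, (8) gives excess at least $m+1-2e\ge1$. A midpoint not pointing at $z$ points at neither mark, so its excess is at least $m-h\ge1$. The same statements hold on the right, with $m'$ and $h'$.

**Lemma 4.** *Let $m,m'\ge1$, and let two allotted messages point at $z$, with excesses $x$ and $x'$.*

*(i) If both lie to the left and the farther one is at distance $e$, then $x+x'\ge\min\{m+1-e,\ m'\}$.*

*(ii) If they are $z-e$ and $z+e'$, then $x+x'\ge\min\{m+1-e,\ m'+1-e'\}$.*

*Proof.* Let $r_1<r_2$ be the messages, and let $I=[z-m,z+m']$. Then $\delta(I)<2$.

To the left of both arms, $N(I)$ has the $m+2-e$ transmitters $[z-m-2,r_1-1]$. To their right, it has the $m'+1$ transmitters $[z,z+m']$ in case (i), and the $m'+2-e'$ transmitters $[r_2-1,z+m']$ in case (ii).

The two messages use at most $x+x'$ transmitters outside their arms. If the inequality failed, they would have common gaps $u_1<u_2$ on the left and $u_3<u_4$ on the right. These satisfy $u_1+2\le r_1\le u_3$ and $u_2+2\le r_2\le u_4$. Lemma 2 would then give $\delta(I)\ge2$. ∎

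**Lemma 5.** *If $m,m'\ne1$, then any $p$ messages allotted from the left and any $q$ allotted from the right have total excess at least $pq$.*

*Proof.* We induct on $p+q$. By symmetry, assume that $p\ge q\ge1$. It suffices to find a chosen left message of excess at least $q$, or a chosen right message of excess at least $p$, and remove it. Suppose there is none.

If $p>q$, the two chosen left messages nearest to $z$ have distances $e\le h-p+2$. Then $\max\{1,2(h-e)\}\ge\max\{1,2q-2\}\ge q$, so both point at $z$ by (9). Also $m+1-e\ge h+p-2\ge2q$ and $m'\ge2q-1$. By Lemma 4(i), their excesses sum to at least $2q-1$. This is impossible, as each is at most $q-1$.

If $p=q$, take the nearest chosen message on each side. The left one has $e\le h-p+1$, so it points at $z$ by (9), and $m+1-e\ge2p-1$. The same holds on the right. By Lemma 4(ii), their excesses sum to at least $2p-1$, which is again impossible. ∎

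Suppose that $m,m'\ne1$, and put $n=h+h'$. By Lemma 5, the allotted transmit sets have total size at least $\binom{h+1}2+\binom{h'+1}2+hh'=\binom{n+1}2$. Hence $\Sigma_z\le\sum_{e=1}^n(k-e)\le\binom k2$.

Suppose that exactly one run has length one, say $m'=1$. By (9) and Lemma 4(i), at most one left message has zero excess. Since $k\ge3$,
$$\Sigma_z\le\sum_{e=1}^h(k-e-1)+1+\frac{k-1}2\le\frac{(k-1)^2}2+1\le\binom k2 .$$

Finally, if $m=m'=1$, then $\Sigma_z\le k-1\le\binom k2$. This proves Theorem 1(a).

### C. The Case $L\ge3$

We first show that most messages need almost $L$ units of loss nearby. We then separate the loss into isolated clusters of weight about $L$ and a remainder. The clusters are counted exactly. The remainder is used inefficiently enough to absorb all error terms.

#### 1) Loss near a message

For an integer $g\ge L$, let $u$ be the $g$-th largest left gap of $i$, and let $u'$ be its $g$-th smallest right gap. Put $J_i(g)=[u+L,u']$. This interval contains $i$, and
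$$|J_i(g)|\le|\mathcal T_i|+2g,\qquad\delta(J_i(g))\ge1, \tag{10}$$
where the second inequality is Corollary 1.

**Lemma 6.** *Let $0<\epsilon\le1$ and $g\ge10L^3/\epsilon$. Call $i$ deficient for $(g,\epsilon)$ if $\delta(J_i(g))<L-\epsilon$. Each receiver lies in $J_i(g)$ for at most $g^2$ deficient messages $i$.*

*Proof.* Put $\xi=\epsilon/(4L)$ and $\nu=5L^2/\epsilon$, so that $g\ge2L\nu$. Call the level sets of $a\mapsto\lfloor F(a)/\xi\rfloor$ *cells*. They are finite intervals. The *body* of a cell is the cell without its first element, and it has loss less than $\xi$. An interval of loss less than $L$ meets at most $L/\xi+2\le\nu$ cells.

Let $i$ be deficient. As $u$ ranges over its $g$ largest left gaps, the receivers $u+L$ lie in $J_i(g)$. Some cell contains at least $2L\ge L+2$ of them. So at least $L$ of them lie in its body and to the left of $i$. Let $a$ be the first element of this body, and let $c<i$ be the last of these receivers. Then $\delta([a,c])<\xi$, and $i$ has at least $L$ gaps in $N([a,c])$.

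In the same way, regard the $g$ smallest right gaps as receiver indices. They yield a final segment $[c',b]$ of a body, with $c'\in J_i(g)$ and $c'>i$, such that $i$ has at least $L$ gaps in $N([c',b])$. Call $(a,b)$ the *type* of $i$, and put
$$A_i=[a,c]\cup[c',b],\qquad V=[a-L,a-1]\cup[b-L+1,b].$$
By Lemma 2 with $t=0$, every $x$ supported on $\mathcal T_i$ with $H_{A_i}x=0$ vanishes on $N([a,c])\cup N([c',b])$, and hence on $V$.

Suppose that a set $S$ of $L$ deficient messages has a common type $(a,b)$, and let $I=[a,b]$. Condition (5) holds for $D=S$ and $U=V$. So Lemma 1 applies with $A=I\setminus S$, and gives $\delta(I)\ge L-2L\xi$. For $i\in S$ we have $I\subseteq J_i(g)\cup A_i$, so
$$\delta(J_i(g))\ge L-(2L+2)\xi\ge L-\epsilon,$$
a contradiction. Thus each type occurs fewer than $L$ times.

The intervals of deficient messages through a given receiver are covered by two of them, so together they meet at most $2\nu$ cells. There are therefore at most $L(2\nu)^2\le g^2$ such messages. ∎

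#### 2) Clusters

Set
$$g_1=80L^3,\qquad\gamma=10^{-4}/g_1,\qquad\epsilon=10^{-4}\gamma,\qquad g_2=10L^3/\epsilon,\qquad\rho=k/100.$$
Assume that $k\ge L^2g_2^2/\epsilon$, which holds when $k\ge10^{32}L^{17}$.

Put $v_i=k-|\mathcal T_i|$ and $J_i=J_i(g_2)$. All sums of $v_i$ below are restricted to $i\in[K]$ with $v_i>0$. For these messages, $|J_i|\le1.01k$. Write $\langle z,r\rangle$ for the set of integers within distance $r$ of $z$.

Start with the weights $\mu=\delta$. As long as some integer $z$ satisfies
$$\mu(\langle z,\rho\rangle)\ge L-\gamma,\qquad\mu(\langle z,1.5k\rangle)\le L+3\gamma, \tag{11}$$
declare it a *center*, and set $\mu$ to zero on $\Theta_z=\langle z,2\rho\rangle$.

After this step, $\mu(\langle z,1.5k\rangle)\le4\gamma$. Distinct centers are therefore more than $1.49k$ apart, and $\Omega_z=\langle z,1.2k\rangle$ meets no other $\Theta_{z'}$. Consequently,
$$\delta(\langle z,\rho\rangle)\ge L-\gamma,\qquad\delta(\Omega_z)\le L+3\gamma. \tag{12}$$
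The second inequality forces $z\in[K]$, so the process ends. From now on, $\mu$ denotes the final weights, for which no integer satisfies (11).

A message $i\in[K]$ with $v_i>0$ is *attached* to $z$ if $J_i$ meets $\Theta_z$. In that case $J_i\subseteq\Omega_z$.

**Lemma 7.** *The unattached messages satisfy $\sum_i v_i\le\frac{k^2}L\,\mu([-2k,K+2k])$.*

**Lemma 8.** *The messages attached to a center $z$ satisfy $\sum_i v_i\le\lambda_k\,\delta(\Theta_z)$.*

Adding these bounds gives $\sum_i v_i\le\lambda_k(\delta([K])+4k+1)$, which implies (3). It remains to prove the two lemmas.

#### 3) Proof of Lemma 7

For unattached $i$, we have $\mu=\delta$ on $J_i$, so $v_i\le k\mu(J_i)$ by (10). By Lemma 6, the unattached messages that are deficient for $(g_2,\epsilon)$ contribute at most $kg_2^2\,\mu([-2k,K+2k])$.

Let $\mathcal G$ be the set of the other unattached messages. Put
$$k_2=k+2g_2,\qquad\kappa(x)=(k_2-|x|)^+,\qquad\omega_i(y)=\min\{\kappa(i-y),v_i\}.$$
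By (10), $\omega_i=v_i$ on $J_i$. Hence $m_i=\sum_y\mu_y\omega_i(y)/v_i$ is at least $L-\epsilon$ for $i\in\mathcal G$. Define $\beta_i(y)=(L-\epsilon)\omega_i(y)/m_i$ for $i\in\mathcal G$, and $\beta_i(y)=0$ for all other integers $i$. Then
$$\sum_{i\in\mathcal G}v_i=\frac1{L-\epsilon}\sum_{y\in[-2k,K+2k]}\mu_y\sum_i\beta_i(y),\qquad\beta_i(y)\le\kappa(i-y).$$
The sum of $\kappa$ over the integers is $k_2^2$. We claim that, for every $y$,
$$\sum_i\beta_i(y)\le k_2^2-\frac{\gamma k^2}{2000L}. \tag{13}$$

Suppose first that $\mu(\langle y,\rho\rangle)<L-\gamma$. If $i\in\mathcal G$ and $|i-y|\le\rho/4$, then $J_i\not\subseteq\langle y,\rho\rangle$, so $|J_i|\ge3\rho/4$. By (10),
$$v_i\le k_2-3\rho/4\le\kappa(i-y)-\rho/2.$$
Thus $\beta_i(y)\le\kappa(i-y)-\rho/2$ for every integer $i\in\langle y,\rho/4\rangle$. The total saving is at least $\rho^2/5$, which gives (13).

Otherwise, since (11) fails at $y$, we have $\mu(\langle y,1.5k\rangle)>L+3\gamma$. The weights of $[y-1.5k,y+\rho]$ and $[y-\rho,y+1.5k]$ then sum to more than $2L+2\gamma$. So one of these intervals, say $Q$, has $\mu(Q)>L+\gamma$.

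Let $i$ be within $k/10$ of the midpoint of $Q$. Then $\kappa(i-y')\ge k/10$ for all $y'\in Q$, including $y'=y$. If $i\in\mathcal G$, it follows that $\omega_i/v_i\ge0.9\cdot\mathbf 1_{J_i}+0.1\cdot\mathbf 1_Q$, and so $m_i\ge L-\epsilon+\gamma/10$. Hence $\beta_i(y)\le(1-\frac\gamma{20L})\kappa(i-y)$ for each such integer $i$. There are at least $k/10$ of them, which again gives (13).

Our assumption on $k$ gives
$$k_2^2-k^2+Lkg_2^2\le4Lkg_2^2\le\frac{4\epsilon k^2}L.$$
Since $\gamma/2000=5\epsilon$, the total coefficient of each $\mu_y$, including the deficient messages, is at most
$$\frac{k_2^2-5\epsilon k^2/L+Lkg_2^2}{L-\epsilon}\le\frac{k^2(1-\epsilon/L)}{L-\epsilon}=\frac{k^2}L. \qquad∎$$

#### 4) Proof of Lemma 8

Write $\Theta=\Theta_z$ and $\Omega=\Omega_z$. Let $\Sigma$ be the sum of $v_i$ over the messages attached to $z$.

Let $p$ be the first point at which the loss accumulated from the left end of $\Omega$ exceeds $\frac14$. Define $p'$ likewise from the right end. By (12), $p\le p'$, and both lie in $\langle z,\rho\rangle$. Put $s=p'-p$ and $k_1=k+2g_1$, and let $e_i$ be the distance from $i$ to $[p,p']$.

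For attached $i$, the interval $J_i(g_1)$ lies in $\Omega$ and has loss at least one. So it meets $[p,p']$, and (10) gives $v_i\le k_1-e_i$.

If this interval misses $p$ or $p'$, its loss is less than $L+3\gamma-\frac14$. Then $i$ is deficient for $(g_1,\frac18)$. By Lemma 6 and (10), at most $g_1^2\delta(\Omega)\le(L+1)g_1^2$ attached messages are deficient in this sense. All the others satisfy $v_i\le k_1-s-e_i$. Therefore
$$\Sigma\le\sum_{i\in\mathbb Z}(k_1-s-e_i)^++s(L+1)g_1^2=k_1(k_1-s)+s(L+1)g_1^2\le k^2+5g_1k-\frac{sk}2. \tag{14}$$

**Case 1: $\delta(\Theta)<L$.** Put $\sigma=\rho/(4L)$. Fewer than $L$ messages in $\langle z,1.5\rho\rangle$ have $|\mathcal T_i|\le\sigma$. Indeed, $L$ such messages would use at most $\rho/4$ transmitters. They would have $L$ common gaps in $N(\Theta)$ that are at most $z-1.5\rho-L$, and $L$ more that are at least $z+1.5\rho$. Lemma 2 would then give $\delta(\Theta)\ge L$.

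If $s<\sigma/4$, each $i\in\langle p,\sigma/4\rangle$ was counted in (14) with at least $k-\sigma/2$. All but at most $L-1$ of these indices actually contribute at most $k-\sigma$. So (14) improves by at least $(\sigma/2-L)\sigma/2\ge\sigma^2/8$. If $s\ge\sigma/4$, then $sk/2\ge\sigma^2/8$ already.

Both $5g_1k$ and $\gamma k^2/L$ are at most $\sigma^2/16$. In either case, using (12),
$$\Sigma\le k^2+5g_1k-\frac{\sigma^2}8\le\frac{k^2}L(L-\gamma)\le\lambda_k\delta(\Theta).$$

**Case 2: $\delta(\Theta)\ge L$.** It suffices to show that $\Sigma\le k(k+L-1)$. This follows from (14) if $s\ge10g_1$, so assume that $s<10g_1$.

The receivers in $[p,p']$ of loss at most $3\gamma$ have total loss at most $30g_1\gamma<\frac12$. Since $\delta([p,p'])\ge L-\frac12$, some receiver in $[p,p']$ has loss greater than $3\gamma$. Let $q$ and $q'$ be the first and last such receivers, and put $w=q'-q+1$. Then $\delta(\Omega\setminus[q,q'])<1$. Hence $\delta([q,q'])>L-1$, and $L\le w\le10g_1$.

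Let $i=q'+e$ be attached, with $e\ge1$. The interval $[q'+1,\max\Omega]$ has loss less than one, and it contains at least $L$ right gaps of $i$. By Corollary 1,
$$[q'+1-L,\ i-L]\subseteq\mathcal T_i. \tag{15}$$
Thus $v_i\le k-e$. The same holds to the left of $q$, so
$$\Sigma\le wk+2\sum_{e=1}^{k}(k-e)=k(k+L-1)+(w-L)k. \tag{16}$$
This finishes the proof if $w=L$.

Let $w>L$. Call an attached message $i=q'+e$ with $e\ge1$ *cheap* if $|\mathcal T_i|<e+w-L$. A cheap message has fewer than $w-L$ transmitters outside the interval in (15). So it has a gap in $[q,q'-L]$.

Suppose that a set $S$ of $L$ cheap messages shares a gap $j\in[q,q'-L]$. Their intervals (15) lie in $[q'+1-L,q'+k]$, and they use at most $Lw$ other transmitters. They therefore have $L$ common gaps among the first $L(w+1)$ transmitters of $N(\Omega)$, and $L$ among the last $L(w+1)$. Let $U$ consist of these gaps and $j$, and let $D=S\cup\{q\}$.

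Condition (5) holds. The outer gaps are more than $L$ positions beyond $D$ on their respective sides, and the middle gap $u_{L+1}=j$ satisfies $q\le j$ and $j+L\le q'<\max S$. Lemma 2 now gives
$$\delta(\Omega)\ge L+\delta_q>L+3\gamma,$$
contradicting (12).

There are thus at most $Lw$ cheap messages. For at least $k-w-Lw\ge k/2$ values of $e\in[1,k-w]$, the message $q'+e$ is either not attached to $z$ or not cheap. For each of these values, the term $k-e$ in (16) can be lowered by $w-L$. The same argument applies on the left. The total reduction is at least $(w-L)k$, so $\Sigma\le k(k+L-1)$.

This proves Lemma 8 and completes the proof of Theorem 1. ∎
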